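\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=1.3in,right=1.3in,top=1in,bottom=1in]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Per}{{\mathrm{P}}}
\newcommand{\LP}{{\mathrm{LP}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof for limit-periodic CMV operators]{A short proof of generic zero-measure singular continuous spectrum for limit-periodic CMV operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


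\begin{abstract}
We give a short, self-contained proof of the theorem of Fillman and Ong that a generic limit-periodic CMV operator with phases has purely singular continuous spectrum on a Cantor set of zero Lebesgue measure. The same argument gives zero Hausdorff dimension, and it applies to ordinary CMV matrices and to quantum walks. The main step places the spectrum of a periodic approximant exponentially close to the eigenvalues of a few finite matrices. No use is made of the density of states, Lyapunov exponents, or Gordon's lemma.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A quantum walk on the integers describes a particle with two spin states. In each unit of time, a unitary coin attached to the current site mixes the two states, after which one component steps to the right and the other to the left. Up to a change of gauge, the resulting operator is a CMV matrix \cite{CGMV}, and its spectral type governs the long-time behavior of the particle. Periodic coins produce a spectrum made of bands. Fillman and Ong \cite{FO} showed that uniform limits of periodic CMV operators typically look very different: the spectrum is a Cantor set of zero length, and all spectral measures are singular continuous. The purpose of this note is to give an elementary proof of their theorem.

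The earlier proofs that we know of follow a scheme due to Avila \cite{Avila}, in the form given to it in \cite{DFL}. Near a given periodic operator, one finds finitely many periodic operators with no common spectral point, and one concatenates long stretches of their coefficients. One must then show that the new operator has very small spectrum. For this, positivity of a Lyapunov exponent is turned into a lower bound on the matrices that conjugate the monodromies to rotations. That bound is turned into a lower bound on the density of states, and hence into an upper bound on the band lengths. The required inequality for the density of states is the technical core of \cite{FO}. Eigenvalues are excluded with a Gordon lemma \cite{F}.

The first part of this scheme has since been simplified. Eichinger, Fillman, Gwaltney, and Luki\'c \cite{EFGL} observed that, by compactness, it is enough to open a gap at one prescribed point. They did so by producing noncommuting elliptic monodromies through inverse spectral theory, and finding a hyperbolic element in the semigroup that these generate. This also settled the case of CMV matrices without phases. Fillman, Gradner, and Hendricks \cite{FGH} replaced the inverse spectral theory by analyticity. Both papers still estimate the size of the spectrum through the density of states.

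We keep Avila's concatenation and the compactness argument of \cite{EFGL}, and we replace the other steps as follows.

\begin{enumerate}
\item To open a gap, we move one coefficient along a radius of the disk until the monodromy is hyperbolic or has finite order. In the second case, a longer period has monodromy $I$, and one more such move makes the trace $2\cosh s>2$.

\item To bound the spectrum, we cut the operator in the middle of a stretch on which the spectral parameter lies in a gap. Approximate eigenvectors are exponentially small there, so they barely feel the cut. The cut operator has finite spectrum.

\item To exclude eigenvalues, we note that their absence is a $G_\delta$ condition that holds for all periodic operators.
\end{enumerate}

The main saving is in the second step, which takes the place of the entire analysis of the density of states. The inequality of \cite{FO} for that quantity has other applications, and we do not reprove it.

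Each step has antecedents. Perturbing a monodromy equal to $\pm I$ is the classical way to open a closed gap; see \cite{S76} and \cite{FO}. Cutting an operator inside spectral barriers is an idea of Simon and Spencer \cite{SS}, who used it to rule out absolutely continuous spectrum. For the same purpose, it has been combined with sparse periodic perturbations at rational quasimomenta \cite{JM,AQ}. The point here is that periodically placed cuts control the spectrum as a set. Our bound inside a barrier is a Combes--Thomas estimate \cite{CT}, obtained from a polynomial in the operator in the spirit of \cite{DMS}. The third step is the argument behind Simon's Wonderland theorem \cite{S95}. None of these works is needed to follow the proof, which assumes only Fourier series, basic spectral theory of unitary operators, and Baire's theorem.

\section{Results}

\subsection{Phased CMV Matrices}

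We use the setting of \cite{FO}. Let $\D$ be the open unit disk. For $\alpha\in\D$ and $\lambda\in\partial\D$, put
\[
\Theta(\alpha,\lambda)=\lambda\begin{bmatrix}\overline\alpha&\rho\\ \rho&-\alpha\end{bmatrix},
\qquad \rho=\sqrt{1-|\alpha|^2}.
\]
Given sequences $\alpha\in\D^\Z$ and $\lambda\in(\partial\D)^\Z$, let the unitary block $\Theta_n=\Theta(\alpha_n,\lambda_n)$ act on the coordinates $n$ and $n+1$. The \emph{phased CMV matrix}, or \emph{pCMV matrix}, with these coefficients is the unitary operator on $\ell^2(\Z)$ given by
\[
\E_{\alpha,\lambda}=\Lc\M,
\qquad
\Lc=\bigoplus_{n\text{ even}}\Theta_n,
\qquad
\M=\bigoplus_{n\text{ odd}}\Theta_n.
\]
From the factorization,
\begin{equation}\label{eq:cont}
\|\E_{\alpha,\lambda}-\E_{\beta,\lambda}\|
\le 2\sup_n\|\Theta(\alpha_n,1)-\Theta(\beta_n,1)\|,
\end{equation}
and the right side tends to zero with $\|\alpha-\beta\|_\infty$.

\begin{defi}
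We call $\E_{\alpha,\lambda}$ \emph{$q$-periodic} if both $\alpha$ and $\lambda$ have period $q$. For $0<r<1$, let $\Per(r)$ be the set of periodic pCMV matrices, of any period, with $\|\alpha\|_\infty\le r$. Let $\LP(r)$ be its closure in operator norm. We write
\[
\Per=\bigcup_{0<r<1}\Per(r),\qquad \LP=\bigcup_{0<r<1}\LP(r),
\]
and give all these sets the norm topology. The elements of $\LP$, which are unitary, are the \emph{limit-periodic} operators.
\end{defi}

The following statement contains Theorems 2.1 and 2.2 of \cite{FO}.

\begin{theorem}\label{t:main}
Let $X=\LP$, or let $X=\LP(r)$ with $0<r<1$. For every $\E$ in a dense $G_\delta$ subset of $X$, the spectrum $\sigma(\E)$ is a Cantor set of zero Lebesgue measure and zero Hausdorff dimension, and the spectral type of $\E$ is purely singular continuous.
\end{theorem}

\subsection{Ordinary CMV Matrices and Quantum Walks}

Our perturbations never change the phases, and so the proof also covers two smaller classes. The first consists of the ordinary CMV matrices, for which $\lambda\equiv1$; the result for these is due to \cite{EFGL}. The second is defined by $(\alpha_n,\lambda_n)=(0,1)$ for all even $n$. If $\delta_{2m-1}$ and $\delta_{2m}$ are read as the right-moving and left-moving states at site $m$, such an operator is the quantum walk whose coin at $m$ is
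\[
\lambda_{2m-1}\begin{bmatrix}\rho_{2m-1}&-\alpha_{2m-1}\\ \overline{\alpha_{2m-1}}&\rho_{2m-1}\end{bmatrix}.
\]

\begin{theorem}\label{t:sub}
Theorem~\ref{t:main} remains true if $\Per(r)$ is restricted to either of these two classes in the definition of $X$.
\end{theorem}

Section~\ref{sec:per} shows how to open a gap at a given point. Section~\ref{sec:thin} contains the cutting argument, and Section~\ref{sec:lp} deduces both theorems.

\section{Periodic pCMV Matrices}\label{sec:per}

\subsection{Transfer Matrices}

We recall the transfer matrices of Gesztesy and Zinchenko \cite{GZ}, with phases as in \cite{FO}. The relation $\Theta(\alpha,\lambda)(x_0,x_1)^\top=(y_0,y_1)^\top$ can be solved for $x_1$ and $y_1$:
\[
\begin{bmatrix}x_1\\y_1\end{bmatrix}=T(\alpha,\lambda)\begin{bmatrix}x_0\\y_0\end{bmatrix},
\qquad
T(\alpha,\lambda)=\frac1\rho\begin{bmatrix}-\overline\alpha&\overline\lambda\\ \lambda&-\alpha\end{bmatrix},
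\qquad \det T(\alpha,\lambda)=-1.
\]
Let $z\in\partial\D$, let $u\in\C^\Z$ solve $\E u=zu$, and set $v=\M u$, so that $\overline z\Lc v=u$. Applying the formula to each block of $\M$ and of $\overline z\Lc$ gives
\begin{equation}\label{eq:transfer}
\begin{bmatrix}u_{n+1}\\v_{n+1}\end{bmatrix}=Y_n\begin{bmatrix}u_n\\v_n\end{bmatrix},
\qquad
Y_n=\begin{cases}T(\alpha_n,\lambda_n)&n\text{ odd},\\ T(\overline{\alpha_n},z\overline{\lambda_n})&n\text{ even}.\end{cases}
\end{equation}
In particular, $(u_0,v_0)$ determines $u$. If $\E$ has even period $q$, its \emph{monodromy} is $\Phi(z)=Y_{q-1}\cdots Y_0$, which has determinant $1$. We need two standard facts.

\begin{lemma}\label{l:floquet}
Let $\E$ be a pCMV matrix of even period $q$.
\begin{enumerate}
\item[{\rm(a)}] $\E$ has no eigenvalues.
\item[{\rm(b)}] If $z\in\sigma(\E)$, then $\tr\Phi(z)\in[-2,2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
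(a) By \eqref{eq:transfer}, an eigenspace of $\E$ has dimension at most two. It is invariant under translation by $q$, which has no eigenvectors in $\ell^2(\Z)$. Hence it is trivial.

(b) Grouping the coordinates into cells of length $q$, we may write $(\E x)_m=\sum_i B_ix_{m+i}$ on $\ell^2(\Z,\C^q)$, with finitely many matrices $B_i$. Fourier series turn $\E$ into multiplication by $B(\omega)=\sum_iB_i\omega^i$, $\omega\in\partial\D$. If $B(\omega)-z$ were invertible for every $\omega$, its inverse would be continuous, hence bounded, and $z$ would lie outside $\sigma(\E)$. So $B(\omega)\xi=z\xi$ for some $\omega\in\partial\D$ and $\xi\neq0$. Then $x_m=\omega^m\xi$ gives a nonzero solution of $\E u=zu$ with $u_{n+q}=\omega u_n$, and thus also $v_{n+q}=\omega v_n$. By \eqref{eq:transfer}, $\omega$ is an eigenvalue of $\Phi(z)$, and therefore $\tr\Phi(z)=\omega+\omega^{-1}$.
\end{proof}

\subsection{Opening a Gap at a Prescribed Point}

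\begin{lemma}\label{l:gap}
Let $\E_{\alpha,\lambda}$ be periodic, $z\in\partial\D$, and $\varepsilon>0$. There is a periodic $\beta\in\D^\Z$, equal to $\alpha$ at even indices, such that $\|\beta-\alpha\|_\infty<\varepsilon$ and $z\notin\sigma(\E_{\beta,\lambda})$.
\end{lemma}

\begin{proof}
Let $q$ be an even period and $\Phi=\Phi(z)$. Write $\mu=\lambda_{q-1}$ and $\alpha_{q-1}=\eta\tanh t$, with $|\eta|=1$ and $t\ge0$. The matrix
\[
S=-\begin{bmatrix}0&\overline{\eta\mu}\\ \eta\mu&0\end{bmatrix}
\]
satisfies $S^2=I$, so $e^{sS}=(\cosh s)I+(\sinh s)S$. Consequently,
\[
e^{sS}\,T(0,\mu)
=\begin{bmatrix}-\overline\eta\sinh s&\overline\mu\cosh s\\ \mu\cosh s&-\eta\sinh s\end{bmatrix}
=T(\eta\tanh s,\mu),\qquad s\in\R.
\]
Thus, if we increase $t$ by $s$ at the last site of every period, the monodromy is multiplied on the left by $e^{sS}$. This changes only coefficients of odd index, each by at most $s$. The new trace is
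\[
f(s)=\tr(e^{sS}\Phi)=\cosh s\,\tr\Phi+\sinh s\,\tr(S\Phi).
\]
If $f(s)\notin[-2,2]$ for some $s\in(0,\varepsilon/2)$, we are done by Lemma~\ref{l:floquet}(b).

Otherwise, $f((0,\varepsilon/2))$ is a subinterval of $[-2,2]$. If it is a single point, that point is $0$, because $f''=f$. In any case, there are $s\in(0,\varepsilon/2)$ and integers $0<a<b$ with $f(s)=2\cos(\pi a/b)$. Make the change above with this $s$. The monodromy $e^{sS}\Phi$ has the distinct eigenvalues $e^{\pm i\pi a/b}$, so the monodromy over the period $2bq$ is $(e^{sS}\Phi)^{2b}=I$.

Now increase the parameter by $s$ once more, this time only at the last site of every period of length $2bq$. The monodromy becomes $e^{sS}$, whose trace is $2\cosh s>2$. By Lemma~\ref{l:floquet}(b), $z$ is not in the spectrum of the resulting operator. No coefficient has moved by more than $2s<\varepsilon$.
\end{proof}

\section{Concatenated Operators with Exponentially Thin Spectra}\label{sec:thin}

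The next lemma is the heart of the proof. It does not involve transfer matrices.

\begin{lemma}\label{l:cut}
Let $\E_1,\dots,\E_\ell$ be pCMV matrices with a common even period $q$, and suppose that $\bigcap_j\sigma(\E_j)=\emptyset$. For a positive multiple $k$ of $q$, put $p=6k\ell$, and let $\E$ be the $p$-periodic pCMV matrix whose coefficients agree with those of $\E_j$ on
\[
\Lambda_j=[6k(j-1),6kj)+p\Z,\qquad 1\le j\le\ell.
\]
Then $\sigma(\E)$ lies within distance $2\kappa^k$ of a set of at most $6k\ell^2$ points, where $\kappa\in(0,1)$ does not depend on $k$.
\end{lemma}

\begin{proof}
For $z\in\partial\D$, let $W_j(z)=\frac12(I+\overline z\E_j)$. By the spectral theorem,
\[
\|W_j(z)\|=\max_{w\in\sigma(\E_j)}\frac{|z+w|}{2},
\]
which is less than $1$ when $z\notin\sigma(\E_j)$. So the continuous function $\min_j\|W_j(z)\|$ is less than $1$ on all of $\partial\D$, and it is therefore bounded by some $\kappa\in(0,1)$.

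Next we cut $\E=\Lc\M$ at the midpoints of the intervals that form $\Lambda_j$. Let $c_j=6kj-3k$, an even integer, and let $\chi_j$ be the projection onto the coordinates $\{c_j-1,c_j\}+p\Z$. Replace the blocks of $\M$ that act on these coordinates by identity blocks, call the result $\M_j'$, and set $D_j=\Lc\M_j'$. Neither factor of $D_j$ couples different translates of $[c_j,c_j+p)$ by multiples of $p$. Hence $D_j$ is a direct sum of copies of a single unitary $p\times p$ matrix, and $\bigcup_j\sigma(D_j)$ has at most $\ell p=6k\ell^2$ points. Since $\E-D_j=\Lc(\M-\M_j')\chi_j$, we have
\begin{equation}\label{eq:cut}
\|(\E-D_j)u\|\le2\|\chi_ju\|,\qquad u\in\ell^2(\Z).
\end{equation}

Each of $\Lc$ and $\M$ couples only neighboring sites. So, for $0\le i\le k$, row $n$ of $\E^i$ depends only on the coefficients at distance at most $2k$ from $n$. When $n\in\{c_j-1,c_j\}+p\Z$, all these sites belong to $\Lambda_j$, and thus $\chi_j\E^i=\chi_j\E_j^i$. With $W(z)=\frac12(I+\overline z\E)$, it follows that
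\begin{equation}\label{eq:local}
\chi_jW(z)^k=\chi_jW_j(z)^k.
\end{equation}

Now let $z\in\sigma(\E)$. Choose $j$ with $\|W_j(z)\|\le\kappa$, and choose unit vectors $u^{(n)}$ with $(\E-z)u^{(n)}\to0$. Then $W(z)^ku^{(n)}-u^{(n)}\to0$, so \eqref{eq:local} gives
\[
\|\chi_ju^{(n)}\|=\|\chi_jW_j(z)^ku^{(n)}\|+o(1)\le\kappa^k+o(1).
\]
Because $D_j$ is unitary, \eqref{eq:cut} now yields
\[
\dist(z,\sigma(D_j))\le\|(D_j-z)u^{(n)}\|\le2\kappa^k+o(1).
\]
Letting $n\to\infty$ completes the proof.
\end{proof}

For an integer $m\ge1$, call an operator \emph{$m$-thin} if its spectrum can be covered by finitely many open disks whose radii $a_i$ satisfy $\sum_ia_i^{1/m}<1/m$.

\begin{prop}\label{p:thin}
Let $\E_{\alpha,\lambda}$ be periodic, $\varepsilon>0$, and $m\ge1$. There is a periodic $\beta\in\D^\Z$, equal to $\alpha$ at even indices, such that $\|\beta-\alpha\|_\infty<\varepsilon$ and $\E_{\beta,\lambda}$ is $m$-thin.
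\end{prop}

\begin{proof}
Apply Lemma~\ref{l:gap} at every $z\in\partial\D$. The resolvent sets of the resulting operators form an open cover of $\partial\D$. Hence finitely many of these operators, say $\E_j=\E_{\beta^{(j)},\lambda}$ for $1\le j\le\ell$, have no common spectral point. Choose a common even period and concatenate them as in Lemma~\ref{l:cut}. The result is a periodic $\E_{\beta,\lambda}$ in which each $\beta_n$ is one of the $\beta^{(j)}_n$. So $\|\beta-\alpha\|_\infty<\varepsilon$, and $\beta_n=\alpha_n$ for even $n$. Its spectrum is covered by $6k\ell^2$ open disks of radius $3\kappa^k$, and $6k\ell^2(3\kappa^k)^{1/m}\to0$ as $k\to\infty$.
\end{proof}

\section{Limit-Periodic Operators with Singular Continuous Cantor Spectrum}\label{sec:lp}

We first check that Baire's theorem applies. Each $\LP(r)$ is complete. The space $\LP$ is not, as constant sequences $\alpha$ tending to $1$ show, but it is open in the complete space $\overline{\Per}$. To see this, consider the norm-continuous function $d(A)=\inf_n|\langle\delta_{2n},A\delta_{2n+2}\rangle|$. We have $d(\E_{\alpha,\lambda})=\inf_n\rho_{2n}\rho_{2n+1}$, so
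\[
1-\|\alpha\|_\infty^2\le d(\E_{\alpha,\lambda})\le(1-\|\alpha\|_\infty^2)^{1/2}.
\]
Applying these bounds to periodic approximants gives $\LP=\{A\in\overline{\Per}:d(A)>0\}$. Thus $\LP$ is a Baire space as well.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $G_m$ be the set of $m$-thin operators in $X$. It is open, since for unitary $\E$ the set $\sigma(\E')$ lies within distance $\|\E-\E'\|$ of the compact set $\sigma(\E)$. It is dense by Proposition~\ref{p:thin} and \eqref{eq:cont}, since periodic operators are dense in $X$. When $X=\LP(r)$, we first multiply $\alpha$ by a constant slightly smaller than $1$, so that small perturbations stay in $\Per(r)$.

Let $F_m$ be the set of $\E\in X$ for which there exist $z\in\partial\D$ and $u\in\ell^2(\Z)$ with
\begin{equation}\label{eq:eig}
\E u=zu,\qquad\|u\|\le1,\qquad\sum_{|n|\le m}|u_n|^2\ge\frac12.
\end{equation}
This set is closed in $X$. Indeed, suppose that $(\E_i,z_i,u^{(i)})$ satisfies \eqref{eq:eig} and $\E_i\to\E$. Along a subsequence, $z_i\to z$ and $u^{(i)}\to u$ weakly. Then $\|(\E-z)u^{(i)}\|\to0$, and all three conditions pass to the limit. By Lemma~\ref{l:floquet}(a), $F_m$ contains no periodic pCMV matrix, so $X\setminus F_m$ is dense.

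By Baire's theorem, $\bigcap_{m\ge1}(G_m\setminus F_m)$ is a dense $G_\delta$ subset of $X$. Let $\E$ belong to it, and let $\gamma>0$. For $m\ge1/\gamma$, the cover supplied by $m$-thinness satisfies
\[
\sum_ia_i^\gamma\le\sum_ia_i^{1/m}<\frac1m.
\]
So $\sigma(\E)$ has zero $\gamma$-dimensional Hausdorff measure for every $\gamma>0$. It therefore has Hausdorff dimension zero, Lebesgue measure zero, and empty interior in $\partial\D$.

A normalized eigenvector of $\E$ would satisfy \eqref{eq:eig} for large $m$, so $\E$ has no eigenvalues. An isolated point of the spectrum of a unitary operator is an eigenvalue, so $\sigma(\E)$ has no isolated points and is a Cantor set. Finally, every spectral measure of $\E$ is carried by a null set and has no atoms, which means that it is singular continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sub}]
The only changes of coefficients made above are multiplying $\alpha$ by a constant and altering $\alpha$ at odd indices. Both preserve each of the two classes, so the arguments of this section apply unchanged.
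\end{proof}

\end{document}
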